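\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}

\newcommand{\La}{\Lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\J}{\mathcal J}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\el}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Auteq}{Auteq}
\DeclareMathOperator{\DPic}{DPic}
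\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\LIM}{LIM}

\title[Autoequivalences of closed surfaces]
{The autoequivalence group of the derived Fukaya category of a closed surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\D_g$ be the split-closed derived Fukaya category of a closed surface
$\Sigma_g$ of genus $g\geq2$ over the Novikov field $\La$, regarded as a
triangulated category without enhancement. We prove that
\[
 \Auteq(\D_g)\cong\bigl(H^1(S\Sigma_g;\La^\times)\rtimes
 \pi_0\operatorname{Diff}^+(\Sigma_g)\bigr)\times\Z/2\Z,
\]
where $S\Sigma_g$ is the unit tangent bundle, and that every linear
autoequivalence of $\D_g$ is exact. This decides the triangulated form of
the conjecture of Auroux and Smith, which needs a correction: the derived
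Picard group computed by Wu and Zhang has index $2g-2$ in the full group.
The proof reconstructs $S\Sigma_g\times(0,\pi)$ from the ideals of
morphisms of $\D_g$.
\end{abstract}

\maketitle

\section{Introduction}

The Fukaya category of a surface is built from curves, and one expects its
symmetries to come from the surface as well. For closed surfaces of higher
genus the category was constructed in \cite{Abouzaid} and identified with
a category of matrix factorizations in \cite{SeidelGenus2,Efimov}. For
surfaces with boundary, the objects were classified in \cite{HKK} and the
derived Picard groups were studied in \cite{Opper,ChangWu}. We work with
the two-periodic category of \cite{AS} over the complex Novikov field $\La$.

Fix a closed oriented surface $\Sigma_g$ of genus $g\geq2$ with an area
form, and let $\Gamma_g$ be its mapping class group. Let $\mathscr F_g$ be
the split-closed Fukaya category and $\D_g=H^0(\mathscr F_g)$. There are
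three symmetry groups,
\[
 \DPic(\mathscr F_g)\longrightarrow\Auteq(\D_g)\longrightarrow\Aut(\D_g).
\]
They consist of the isomorphism classes of invertible two-periodic
bimodules, of exact $\La$-linear autoequivalences, and of all $\La$-linear
autoequivalences. An element of the last group is only asked to respect
Floer cohomology and its product.

Auroux and Smith constructed a split surjection from the autoequivalence
group to $\Gamma_g$, and conjectured in \cite{AS} that
\begin{equation}\label{eq:conj}
 \Auteq(\D_g)\overset{?}{\cong}H^1(\Sigma_g;\La^\times)\rtimes\Gamma_g .
\end{equation}
Wu and Zhang \cite{WZ} proved the enhanced form of this statement: the
group $\DPic(\mathscr F_g)$ is the product of the right-hand side with the
group of order two generated by the shift. As they explain, their method
needs a bimodule and does not apply to an abstract exact functor. We know
of no general theorem which supplies one. Orlov's representability theorem
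\cite{Orlov} uses a bounded t-structure, which a periodic category does
not have, and exact functors without lifts do exist elsewhere \cite{RVN}.

We determine the other two groups. Write $S\Sigma_g$ for the unit tangent
bundle and $\mu_n\subset\La^\times$ for the group of $n$-th roots of unity.

\begin{theorem}\label{thm:main}
For $g\geq2$ there is an isomorphism
\[
 \Auteq(\D_g)\cong
 \bigl(H^1(S\Sigma_g;\La^\times)\rtimes\Gamma_g\bigr)\times\Z/2,
\]
where the last factor is generated by the shift. Moreover, the following hold.
\begin{enumerate}
\item Every $\La$-linear autoequivalence of $\D_g$ is exact in exactly one
way, so $\Auteq(\D_g)=\Aut(\D_g)$. It lifts to an
$A_\infty$-autoequivalence of the $\Z$-graded category underlying
$\mathscr F_g$.
\item The action on the periodicity isomorphism $\id\cong[2]$ gives an
exact sequence
\[
 1\longrightarrow\DPic(\mathscr F_g)\longrightarrow\Auteq(\D_g)
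 \longrightarrow\mu_{2g-2}\longrightarrow1 .
\]
\end{enumerate}
\end{theorem}

Thus \eqref{eq:conj} fails for the triangulated category, even after the
shift is added, and the conjectured group has index $4g-4$. The missing
symmetries are twists by rank-one local systems on $S\Sigma_g$ with
non-trivial monodromy around the fibre. They can fix every object of a
generating $A_{2g}$-chain while changing the holonomy on a separating
curve. The appearance of $S\Sigma_g$ matches Abouzaid's computation of the
Grothendieck group \cite{Abouzaid}. These twists are easy to construct,
and the substance of the theorem is that nothing else occurs.

The upper bound comes from a reconstruction theorem. The manifold
\[
 \X_g=S\Sigma_g\times(0,\pi)
\]
parametrizes crossings of two geodesics for a hyperbolic metric. It has a
natural partial order, defined in Section~\ref{sec:model}.

\begin{theorem}\label{thm:reconstruction}
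The linear category $\D_g$ determines a lattice of ideals of morphisms
which is isomorphic to the lattice of open upper sets of $\X_g$. Through
this lattice, every $\La$-linear equivalence $\D_g\to\D_h$ induces an
order-preserving homeomorphism $\X_g\to\X_h$.
\end{theorem}

Here is the plan of the proof. Every object of $\D_g$ is a sum of closed
geodesics with local systems. Modulo an intrinsic square-zero ideal,
$\D_g$ is therefore a category $\M$ of equivariant matrices, with rows and
columns indexed by geodesics of the hyperbolic plane. An abstract functor
has no reason to respect this indexing, because the basis of a Floer group
given by intersection points is not canonical.

To recover the indexing, we show that every iterated extension of the
identity functor of $\M$ is the tensor product with a unipotent
representation of $\pi_1(S\Sigma_g)$. Such representations separate the
elements of the surface group. The ideals which they preserve are thus
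described by intersection points, and this gives
Theorem~\ref{thm:reconstruction}. The resulting homeomorphism lifts to the
universal cover, where the order forces it to come from the circle at
infinity.

After correction by a mapping class and a shift, the functor is triangular
on each Floer group. Its leading terms define a character of
$\pi_1(S\Sigma_g)$. What is left is the exponential of a derivation, which
the classification of extensions shows to be inner.

Section~\ref{sec:model} constructs $\M$ and collects the Floer-theoretic
input. Section~\ref{sec:ext} classifies extensions of the identity,
Section~\ref{sec:ideals} proves Theorem~\ref{thm:reconstruction}, and
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. The description of
the objects is proved in the appendix. The results of \cite{WZ} are used
only for the injectivity of the first map in Theorem~\ref{thm:main}(ii).

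\subsection*{AI disclosure}
This paper was written by an AI system and has not been refereed.

\section{The Fukaya category and the circle at infinity}\label{sec:model}

We choose a hyperbolic metric whose area form is a multiple of the given
one, and describe $\D_g$ in terms of its geodesics.

\subsection{The space of geodesics}
Identify the boundary of the Poincar\'e disc with $\R/\Z$. The lifts to
$\R$ of the elements of $\pi_1(\Sigma_g)$ form the group
$G=\pi_1(S\Sigma_g)$. Put
\[
 \Omega=\{(a,b)\in\R^2\mid a<b<a+1\},\qquad \sigma(a,b)=(b,a+1).
\]
A point $u=(a_u,b_u)$ determines the oriented geodesic from $a_u$ to
$b_u$. The group $G$ acts diagonally and commutes with $\sigma$, and its
centre is generated by $\sigma^2$. We write $u\leq v$ or $u<v$ if the
inequality holds in both coordinates, and
\[
 u\prec v\quad\text{if}\quad u<v<\sigma u .
\]
In the last case the two geodesics cross at an angle
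$\theta(u,v)\in(0,\pi)$, and $[u,v]=[a_u,a_v]\times[b_u,b_v]$ is a compact
subset of $\Omega$. We call these subsets \emph{rectangles}. In the
coordinates $(a_u,a_v,b_u,b_v)$ they form the convex set
\[
 \cR=\{x\in\R^4\mid x_1<x_2<x_3<x_4<x_1+1\}.
\]
The tangent vector of $u$ at the crossing and the angle identify $\cR$
with the universal cover of $\X_g$, with deck group $G$. The angle is
given by a cross-ratio:
\begin{equation}\label{eq:angle}
 \tan^2\frac\theta2=
 \frac{\sin\pi(x_2-x_1)\,\sin\pi(x_4-x_3)}
      {\sin\pi(x_3-x_2)\,\sin\pi(x_1+1-x_4)} .
\end{equation}
It is strictly increasing under inclusion of rectangles, so inclusion
descends to a partial order on $\X_g$. If $u<v<w$ and $u\prec w$, then
\begin{equation}\label{eq:GB}
 \theta(u,w)-\theta(u,v)-\theta(v,w)\geq0 ,
\end{equation}
since this is the area of the triangle bounded by the three geodesics.

\begin{lemma}\label{lem:rect}
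\begin{enumerate}
\item The order is a closed relation on $\X_g$.
\item For $Q,Q'\in\cR$ there are only finitely many $\gamma\in G$ with
$\gamma Q\subset Q'$. If $\gamma Q\subset Q$, then $\gamma=1$.
\item Let $Q_n\subset Q_n'$ and $\theta(Q_n')-\theta(Q_n)\to0$. If one of
the two sequences converges in $\cR$, the other has the same limit.
\item Every point of $\cR$ has a neighbourhood $U$ such that $Q,Q'\in U$
and $\gamma Q\subset Q'$ imply $\gamma=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K\subset\cR$ be compact and $\epsilon>0$. By \eqref{eq:angle}, the
rectangles which are comparable with a member of $K$ and have angle in
$[\epsilon,\pi-\epsilon]$ form a compact set. Together with the strict
monotonicity of $\theta$, this gives (i) and (iii). As $G$ acts freely and
properly, it also gives (ii), and (iv) follows from (iii).
\end{proof}

An \emph{axis} is a point $u\in\Omega$ with non-trivial stabilizer. This
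stabilizer is infinite cyclic, and $t_u$ denotes the generator which
translates in the direction of $u$. Orbits of axes correspond to oriented
primitive closed geodesics. We use the following standard facts. Axes are
dense, distinct axes differ in both coordinates, and $\sigma u\notin Gu$.
Since $\Sigma_g$ is compact, the locally finite $G$-invariant subsets of
$\Omega$ are exactly the finite unions of orbits of axes. Finally, the
$t_u$ generate $G$. Indeed, they generate it modulo the centre, and the
three elements attached to the boundary of a pair of pants have product
$\sigma^{\pm2}$.

\begin{lemma}\label{lem:cocycle}
Let $W\subset\Omega$ be open, connected and simply connected. Let
$\mathcal P$ be a set of rectangles in $W$, closed under passing to
subrectangles, whose interiors cover $W$. Let $A$ be a set mapping onto a
dense subset of $W$, with the induced relations. Suppose that elements
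$c(u,v)$ of an abelian group are given for $u,v\in A$ with
$[u,v]\in\mathcal P$, and that $c(u,w)=c(u,v)+c(v,w)$ whenever $u<v<w$ and
$[u,w]\in\mathcal P$. Then $c(u,v)=h(v)-h(u)$ for a function $h$ on $A$,
which is unique up to a constant.
\end{lemma}

\begin{proof}
Over the interior of a member of $\mathcal P$, any finitely many elements
of $A$ have a strict lower bound. There $h$ exists and is unique up to a
constant. The local solutions form a torsor over $W$, which has a global
section. That section satisfies the equation on small rectangles. It does
so on any $[u,v]\in\mathcal P$, as one sees from a fine chain joining $u$
to $v$.
\end{proof}

\subsection{The matrix category}
An object of $\M$ is a $G$-equivariant family $X=(X_u)$ of
finite-dimensional $\La$-vector spaces, supported on finitely many orbits
of axes. Equivalently, it is a local system on finitely many oriented
primitive closed geodesics. A morphism $f\colon X\to Y$ is an equivariant
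family of linear maps
\[
 f_{vu}\colon X_u\to Y_v\quad(u\leq v<\sigma u),
 \qquad\text{with}\quad (f'f)_{wu}=\sum_{u\leq v\leq w}f'_{wv}f_{vu}.
\]
The sums are finite and the morphism spaces are finite-dimensional. This
is an equivariant relative of the continuous cluster category of Igusa and
Todorov \cite{IT}.

The \emph{diagonal} morphisms are the maps of local systems. The morphisms
with zero diagonal form an ideal $\N$, and $\M/\N$ is the abelian category
of local systems. For $\epsilon>0$, let $\N_\epsilon$ consist of the
morphisms in $\N$ whose non-zero entries have angle at least $\epsilon$.
By \eqref{eq:GB} we have
$\N_\epsilon\N_{\epsilon'}\subset\N_{\epsilon+\epsilon'}$, and $\N_\pi=0$.
Hence $\N(X,X)$ is nilpotent, and a morphism is invertible if its diagonal
part is.

For $u\prec v$ and $A\colon X_u\to Y_v$, let $\el A$ be the morphism whose
non-zero entries are the $G$-translates of $A$. These \emph{elementary}
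morphisms span $\N$. Let $u'<u\leq v<v'$ be axes with $u'\prec v'$. For
$f\colon X\to Y$, vectors $\xi\in X_u$, $\beta\in Y'_{v'}$ and covectors
$\alpha\in(X'_{u'})^*$, $\eta\in Y_v^*$, matrix multiplication gives
\begin{equation}\label{eq:sandwich}
 \el{\beta\otimes\eta}\,f\,\el{\xi\otimes\alpha}
 =\sum_\gamma(\gamma\eta)(f_{\gamma v,u}\xi)\,
   \el{\gamma\beta\otimes\alpha}.
\end{equation}
The sum is over the $\gamma\in G$ with $u\leq\gamma v$ and
$u'\prec\gamma v'$. This set is finite by Lemma~\ref{lem:rect}(ii), and
its only central element is $1$.

We shall use high cyclic covers of closed geodesics. Fix a free $G$-set
with an equivariant map to the set of axes which is bijective on orbits.
Its elements are called \emph{marked axes}, and they inherit the relations
above. For a marked axis $u$ and $n\geq1$, let $L^n_u$ be the object
spanned by vectors $e_v$, for $v\in Gu$, subject to $e_{t_v^nv}=e_v$. Here
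$e_v$ lies over the axis underlying $v$, and $\gamma e_v=e_{\gamma v}$.

\begin{lemma}\label{lem:matrix}
\begin{enumerate}
\item If $u<v<w$ are axes with $u\prec w$, every elementary morphism at
$(u,w)$ is a sum of products of elementary morphisms at $(u,v)$ and $(v,w)$.
\item If $f_{vu}\neq0$ and $u',v'$ are as in \eqref{eq:sandwich}, some
element of $\N f\N$ has a non-zero entry at $(u',v')$.
\item We have $\N=\bigcap_n\rad^n$, so every autoequivalence of $\M$
preserves $\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply \eqref{eq:sandwich} to the identity of $L_v^n$ with
$\xi=e_v$ and $\eta=e_v^*$. Only $\gamma\in\el{t_v^n}$ contribute, so for
large $n$ only $\gamma=1$ does.

For (ii), take $X'=L^n_{u'}$, $Y'=L^n_{v'}$, $\alpha=e_{u'}^*$ and
$\beta=e_{v'}$. Only $\gamma\in\el{t_{u'}^n}\el{t_{v'}^n}$ contribute to
the matrix coefficient from $e_{u'}$ to $e_{v'}$. The map
$(i,j)\mapsto t_{u'}^it_{v'}^j$ is injective, so for large $n$ this
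coefficient is $\eta(f_{vu}\xi)$.

By (i), $\N=\N^2$, so $\N\subset\bigcap_n\rad^n$. The reverse inclusion
holds because the powers of the radical have zero intersection in the
category of finite-dimensional $\La[t^{\pm1}]$-modules.
\end{proof}

\subsection{Floer cohomology of geodesic branes}
Closed geodesics bound no teardrops, and they are balanced for the
Levi-Civita connection form. The area of a polygon is therefore determined
by its corners, and all polygon counts are finite; see
\cite{SeidelGenus2}. We may thus allow arbitrary finite-rank local systems
on geodesics, and not only unitary ones.

This does not change $\mathscr F_g$. The unitary geodesic branes include
an $A_{2g}$-chain, which split-generates, and $\mathscr F_g$ is smooth and
proper \cite[Section~2]{AS}. So $\mathscr F_g$ is admissible in the
enlarged category, and by Poincar\'e duality it is an orthogonal direct
summand. An indecomposable geodesic brane has non-zero Floer cohomology
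with the chain, and hence lies in this summand.

Let $\cG\subset\D_g$ be the full subcategory of objects isomorphic to
finite sums of geodesic branes. We absorb spin structures into the local
systems, so that $\cG$ and $\M$ have the same objects. The shift is given
by $X[1]_{\sigma u}=X_u$.

\begin{proposition}\label{prop:floer}
For $X,Y\in\cG$ there is a decomposition
\[
 \cG(X,Y)=\M(X,Y)\oplus\U(X,Y),
\]
where $\U(X,Y[1])$ is the group $\Ext^1(X,Y)$ of local systems. It has the
following properties.
\begin{enumerate}
\item $\U$ is an ideal and $\cG/\U=\M$. Diagonal morphisms compose with
each other and act on $\U$ as maps of local systems do.
\item A short exact sequence of local systems gives an exact triangle,
whose connecting morphism is its class in $\U$.
\item For $X\in\cG$ there is a trace on $\Hom(X,X[1])$ which makes
$\Hom(X,C)$ dual to $\Hom(C,X[1])$ for every $C\in\D_g$. On $\cG$, the
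ideals $\U$ and $\J=\N\oplus\U$ are orthogonal complements.
\end{enumerate}
\end{proposition}

\begin{proof}
The Floer complex splits according to the relative position of two lifts
to the disc. Two lifts which cross do so once, and contribute the
homomorphisms between the fibres, with no differential. Two lifts which
coincide contribute the cohomology of the circle with local coefficients.
We orient the boundary of the disc so that the even crossings are those
with $u\prec v$. This gives the decomposition, with $H^0$ as the diagonal
part and $H^1$ as $\U$.

Triangles also lift to the disc. Two inputs at $u\prec v$ and $v\prec w$
give one triangle if $u\prec w$, a contribution to $\U$ if $w=\sigma u$,
and nothing otherwise. By \eqref{eq:GB}, the area weights disappear when
each generator is rescaled by $q^{\theta/(4\pi(g-1))}$ (for total area
one). All corners are even, so the only signs come from the spin
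structures \cite[Section~7]{SeidelGenus2}. Products among coinciding lifts
are cup products on the circle, and a class in $H^0$ acts on a crossing
through its value there. The product of a class in $\U$ with an even
crossing would lie at an odd crossing, so it vanishes. This proves (i).

Part (ii) holds because Floer complexes are exact in the local system.
Poincar\'e duality pairs each crossing with itself and $H^0$ with $H^1$,
which gives (iii) for $C\in\cG$. Both sides of the duality are
cohomological in $C$, so it extends to $\D_g$.
\end{proof}

Since $\J$ is an ideal, part (iii) implies $\J\U=\U\J=0$. We also need the
following description of the objects. Its analogue for surfaces with
boundary is due to \cite{HKK}, and the case of spherical objects with
non-zero Chern character to \cite{AS}. A proof is given in
Appendix~\ref{app}.

\begin{theorem}\label{thm:objects}
We have $\cG=\D_g$.
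\end{theorem}

\begin{corollary}\label{cor:inject}
Every linear equivalence $\D_g\to\D_h$ preserves $\U$, and the resulting
map $\Aut(\D_g)\to\Aut(\M)$ is injective.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:matrix}(ii), $f\J\subset\U$ implies $f\in\U$. Hence
$\J^2$ has orthogonal complement $\U$, and $\J^2=\J$. It follows that
$\J=\bigcap_n\rad^n$ and $\U=\{f\mid f\J=0\}$, so both ideals are intrinsic.

Suppose that $F$ becomes isomorphic to the identity on $\M$. Isomorphisms
lift, so we may assume that $F$ fixes all objects and that $Ff-f\in\U$ for
all $f$. Then $F$ is the identity on $\J^2=\J$. It also fixes the diagonal
morphisms between indecomposable objects, because $\U(X,Y)=0$ when $X$ and
$Y$ are supported on the same orbit.
\end{proof}

\subsection{Characters, mapping classes, and the shift}
A finite-dimensional representation $V$ of $G$ gives an endofunctor of
$\M$, with $(X\otimes V)_u=X_u\otimes V$. For a character
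$\chi\in\Hom(G,\La^\times)=H^1(S\Sigma_g;\La^\times)$, we write
$R_\chi=-\otimes\chi$.

\begin{lemma}\label{lem:characters}
The functor $R_\chi$ is induced by a strict automorphism of the
$\Z$-graded $A_\infty$-category of geodesic branes. In particular it is an
exact autoequivalence of $\D_g$. It rescales the periodicity isomorphism
by $\chi(\sigma^2)^{\pm1}$, with a sign independent of $\chi$, and it is a
two-periodic $A_\infty$-functor if $\chi(\sigma^2)=1$.
\end{lemma}

\begin{proof}
The underlying $\Z$-graded category has $CF^{n\bmod 2}$ in degree $n$, and
its split-closed derived category is again $\D_g$. In the disc, Floer
theory is $\Z$-graded. The graded geodesics are the points of $\Omega$,
and $\sigma$ is the shift. A cochain of degree $n$ on $\Sigma_g$ is the
same as a $G$-equivariant family of cochains of degree $n$ between graded
lifts. Polygons lift, so the operations $\mu^d$ can be computed on these
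families. Multiplying all $G$-actions by $\chi$ changes neither the
equivariant families nor the operations. The periodicity isomorphism is
the action of $\sigma^2\in G$, which gives the remaining assertions.
\end{proof}

This action is dual to a grading by $H_1(S\Sigma_g)$, of the kind used in
\cite{Sheridan}.

Let $\widehat G$ be the normalizer of $G$ in the group of increasing
homeomorphisms of $\R$ commuting with $x\mapsto x+1$. The
Dehn--Nielsen--Baer theorem \cite[Chapter~8]{FM} gives
$\widehat G/G=\Gamma_g$. In particular $\Gamma_g$ acts on
$\Hom(G,\La^\times)$ by conjugation. An element
$\psi\in\widehat G\el\sigma$ gives an autoequivalence $M_\psi$ of $\M$,
with $(M_\psi X)_{\psi u}=X_u$. It is isomorphic to the identity when
$\psi\in G$. We obtain a homomorphism
\begin{equation}\label{eq:geometric}
 \bigl(\Hom(G,\La^\times)\rtimes\Gamma_g\bigr)\times\Z/2
 \longrightarrow\Aut(\M).
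\end{equation}

\section{Rigidity of the identity functor}\label{sec:ext}

An \emph{extension} of linear endofunctors of $\M$ is a pair of natural
transformations $E'\xrightarrow{i}E\xrightarrow{p}E''$ with $pi=0$, whose
value on every object is short exact in $\M/\N$. By
Lemma~\ref{lem:matrix}(iii) this notion is intrinsic. The aim of this
section is the following result.

\begin{proposition}\label{prop:ext}
Let $V$ be a finite-dimensional representation of $G$. Every extension
$-\otimes V\to E\to\id$ is isomorphic to the one obtained by tensoring
with an exact sequence of representations $0\to V\to V'\to\La\to0$.
\end{proposition}

For a marked axis $u$ and $X\in\M$, put
\[
 X(u)=\bigoplus_{u\prec w}X_w\ \subset\
 \widehat X(u)=\prod_{u\leq w<\sigma u}X_w .
\]
Morphisms act on both spaces by matrix multiplication, and each coordinate
of the result depends on finitely many coordinates of the input. For
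$u\leq v$ there are natural restriction maps $\xi\mapsto\xi|_u$ from
$\widehat X(v)$ to $\widehat X(u)$ and from $X(v)$ to $X(u)$. They keep
the coordinates $w<\sigma u$, and they vanish unless $v<\sigma u$.

For $\xi\in X(u)$, let $\el{u,\xi}\colon L^n_u\to X$ be the morphism which
sends $e_u$ to $\sum_{j\in\Z}t_u^{nj}\xi$. Then
$f\el{u,\xi}=\el{u,f\xi}$ and $\el{\gamma u,\gamma\xi}=\el{u,\xi}$. For
$u\prec v$ and $\xi\in X(v)$ we have
\begin{equation}\label{eq:compose}
 \el{v,\xi}\el{u,e_v}=\el{u,\xi|_u}\qquad\text{for large }n,
\end{equation}
because a $t_v$-orbit meets the rectangle $[v,\sigma u]$ in a finite set.

Fix a linear functional $\LIM$ on sequences in $\La$ which returns the
eventual value of an eventually constant sequence. It extends to sequences
in any finite-dimensional vector space, compatibly with linear maps. We
apply it to sequences in $\widehat X(u)$ coordinate by coordinate. This
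replaces the algebraic dependence on parameters, which an abstract functor
lacks.

\begin{lemma}\label{lem:independent}
Let $u,v$ be marked axes, and let $c_\gamma\in V$ be given for all
$\gamma$ with $u\leq\gamma v<\sigma u$. For $\xi\in X(v)$, the sum
$\sum_\gamma(\gamma\xi)|_u\otimes c_\gamma$ is finite in each coordinate.
If it vanishes for all $X$ and $\xi$, then every $c_\gamma$ is zero.
\end{lemma}

\begin{proof}
If $\xi\in X_{w_0}$ contributes through $\gamma$ to the coordinate $w$,
then $\gamma[v,w_0]\subset[u,w]$. So Lemma~\ref{lem:rect}(ii) gives the
first claim. Given $\gamma$, choose a marked axis $w$ with $v\prec w$ and
$\gamma w<\sigma u$, and take $\xi=e_w$ in $L_w^n$. The coefficient of
$e_{\gamma w}$ is the sum of the $c_{\gamma'}$ over the intersection of
$\gamma\el{t_w^n}$ with a fixed finite set. For large $n$ it is $c_\gamma$.
\end{proof}

For $\gamma\in G$, call a rectangle $[u,v]$ \emph{$\gamma$-admissible} if
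$\gamma v<\sigma u$. Consider the open sets
\[
 \Omega_\gamma=\{u\in\Omega\mid\gamma u<\sigma u\},\qquad
 \Omega_\gamma^-=\{u\in\Omega_\gamma\mid u\not\leq\gamma u\}.
\]
Admissible rectangles lie in $\Omega_\gamma$, their interiors cover it,
and their subrectangles are admissible.

\begin{lemma}\label{lem:sector}
Suppose that $\gamma\neq1$ and $\Omega_\gamma\neq\varnothing$. Then
$\Omega_\gamma$ is contractible, and $\Omega_\gamma^-$ is non-empty and
connected.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_0\sigma^{2m}$, where $\gamma_0$ has a fixed point in
$\R$. Every power of $\gamma_0$ moves each point by less than $1$. A point
$(a,b)\in\Omega_\gamma$ satisfies $\gamma^2a<a+1$, so $m\leq0$. If $m<0$,
then $\Omega_\gamma^-=\Omega_\gamma=\Omega$.

If $m=0$, then $\Omega_\gamma$ is the strip
\[
 \max(a,\gamma a)<b<\min(a,\gamma^{-1}a)+1
\]
between two disjoint graphs of increasing homeomorphisms. Since $\gamma$
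is hyperbolic, $\{x\mid\gamma x<x\}=J+\Z$ for an open interval $J$. Thus
$\Omega_\gamma^-$ is the union of the connected sets
$\{a\in J+n\}$ and $\{b\in J+n\}$ in the strip. For $a\in J+n$, the
coordinate $b$ ranges over all of $(a,a+1)$, which meets both $J+n$ and
$J+n+1$. So the union is connected.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
We first make $i$ and $p$ diagonal. The group $G$ acts freely on
rectangles. Hence a morphism in $\N$ lifts through any diagonal surjection
and extends along any diagonal injection, entry by entry. If $p_0$ is the
diagonal part of $p$, this gives $p=p_0(1+r)$ with $r\in\N$. Conjugating
$E$ by the automorphisms $1+r$, we may assume that $p=p_0$. The
off-diagonal part of $i$ is now killed by $p$, so $i=(1+i_0r')i_0$ with
$r'\in\N$. Conjugation by $1+i_0r'$ makes $i$ diagonal and does not change
$p$. From now on we regard $X\otimes V$ as a subfamily of $EX$.

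Choose lifts $\tilde e_u\in(EL_u^n)_u$ of the vectors $e_u$, with
$\tilde e_{\gamma u}=\gamma\tilde e_u$. This is possible because $G$ acts
freely on marked axes. Define
\[
 T_u\colon X(u)\longrightarrow\widehat{EX}(u),\qquad
 T_u\xi=\LIM_n E(\el{u,\xi})\,\tilde e_u .
\]
The map $T_u$ is linear and natural in $X$. It satisfies $pT_u\xi=\xi$ and
$T_{\gamma u}(\gamma\xi)=\gamma T_u\xi$.

We next measure its failure to commute with restriction. For $u\prec v$,
naturality of $p$ gives
\[
 E(\el{u,e_v})\,\tilde e_u=\sum_j\tilde e_{t_u^{nj}v}+y_n,
 \qquad y_n\in\widehat{L^n_v}(u)\otimes V .
\]
Apply $E(\el{v,\xi})$, use \eqref{eq:compose}, and look at a fixed
coordinate $w$. For large $n$, only the term $j=0$ of the sum contributes,
since the other axes $t_u^{nj}v$ lie outside $[u,w]$. The term $y_n$
contributes $\sum_\gamma(\gamma\xi)_w\otimes y_n(\gamma v)$, where
$y_n(\gamma v)$ is the coefficient of $e_{\gamma v}$. This sum runs over a
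finite set independent of $n$. With $c_\gamma(u,v)=\LIM_ny_n(\gamma v)$,
we get
\begin{equation}\label{eq:defect}
 T_u(\xi|_u)-(T_v\xi)|_u
 =\sum_{u\leq\gamma v<\sigma u}(\gamma\xi)|_u\otimes c_\gamma(u,v).
\end{equation}

Extend $c_\gamma$ to all $\gamma$-admissible pairs by setting it to zero
when $u\not\leq\gamma v$. Lemma~\ref{lem:independent} gives
\[
 c_{\delta\gamma\delta^{-1}}(\delta u,\delta v)=\delta c_\gamma(u,v),
 \qquad
 c_\gamma(u,w)=c_\gamma(u,v)+c_\gamma(v,w)
\]
for $\delta\in G$, $u<v<w$ and $[u,w]$ admissible. For the second
identity, compare the three instances of \eqref{eq:defect} if
$u\leq\gamma w$; otherwise all three terms are zero. By
Lemmas~\ref{lem:cocycle} and~\ref{lem:sector},
\[
 c_\gamma(u,v)=h_\gamma(v)-h_\gamma(u)
\]
for a $V$-valued function $h_\gamma$ on the marked axes in $\Omega_\gamma$.

Let $\gamma\neq1$. Near any point of $\Omega_\gamma^-$ the cocycle
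$c_\gamma$ vanishes. Since this set is connected and non-empty, there is a
unique choice of $h_\gamma$ which vanishes on it. Uniqueness implies
$h_{\delta\gamma\delta^{-1}}(\delta u)=\delta h_\gamma(u)$. For $\gamma=1$
there is no such normalization. Instead
$\kappa(\delta)=h_1(\delta u)-\delta h_1(u)$ is independent of $u$, and it
is a $1$-cocycle of $G$. Let $V'=V\oplus\La\varepsilon$, with
$\delta\varepsilon=\varepsilon-\kappa(\delta)$.

Define $\Theta_u\colon X(u)\otimes V'\to\widehat{EX}(u)$ to be the
inclusion on $X(u)\otimes V$, and put
\[
 \Theta_u(\xi\otimes\varepsilon)
 =T_u\xi+\sum_{u\leq\gamma u<\sigma u}(\gamma\xi)|_u\otimes h_\gamma(u).
\]
These maps are natural in $X$ and $G$-equivariant. By \eqref{eq:defect}
they commute with restriction along pairs $u\prec v$.

It follows that they come from a morphism of $\M$. Indeed, let
$\xi\in X_v\otimes V'$. For $u<u'<v$ with $u\prec v$ we have
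$\Theta_u\xi=(\Theta_{u'}\xi)|_u$. Letting $u'$ tend to $v$, we see that
$\Theta_u\xi$ is supported on coordinates $w\geq v$. For
$v\leq w<\sigma v$, the coordinate $(\Theta_u\xi)_w$ is independent of the
choice of $u\prec v$ with $w<\sigma u$. These coordinates define an
equivariant matrix $\Theta\colon X\otimes V'\to EX$. It is natural in $X$
and compatible with $i$ and $p$. Its diagonal part is invertible by the
five lemma, so $\Theta$ is an isomorphism.
\end{proof}

\begin{corollary}\label{cor:derivation}
\begin{enumerate}
\item Every $\La$-linear derivation $D$ of $\M$ is inner:
$Df=\eta_Yf-f\eta_X$ for suitable endomorphisms $\eta_X$.
\item Every natural endomorphism of the identity of $\M$, or of $\D_g$, is
a scalar.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), put $EX=X\oplus X$ and
$Ef=\left(\begin{smallmatrix}f&Df\\0&f\end{smallmatrix}\right)$. By the
proposition, this extension of $\id$ by $\id$ comes from a homomorphism
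$\kappa\colon G\to\La$. It splits on each object $L^1_u$, so
$\kappa(t_u)=0$ for all $u$, and $\kappa=0$. A natural splitting provides
the $\eta_X$.

For (ii), let $\eta$ be a natural endomorphism of $\id_\M$. Evaluate
$\eta\el{u,\xi}=\el{u,\xi}\eta$ on $e_u$ and apply $\LIM$. This gives
\[
 \eta\xi=\sum_{u\leq\gamma u<\sigma u}h_\gamma(u)\,(\gamma\xi)|_u
\]
with scalars $h_\gamma(u)$, which we extend by zero to $\Omega^-_\gamma$.
Since $\eta$ commutes with restriction, Lemma~\ref{lem:independent} gives
$h_\gamma(u)=h_\gamma(v)$ on admissible pairs. So each $h_\gamma$ is
constant, and it is zero for $\gamma\neq1$ by Lemma~\ref{lem:sector}. The
statement for $\D_g$ follows, since $\U(X,X)=0$ for indecomposable $X$.
\end{proof}

\section{Reconstruction of the unit tangent bundle}\label{sec:ideals}

Define the \emph{unipotent} endofunctors of $\M$ inductively. The zero
functor is unipotent, and so is the middle term of an extension
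$E'\to E\to\id$ with $E'$ unipotent. An ideal $I$ of $\M$ is
\emph{homogeneous} if $I=\N I\N$ and $I$ is preserved by all unipotent
endofunctors. Both notions depend only on the linear category.

Let $\cO$ be the lattice of open upper sets of $\X_g$. We also regard its
members as $G$-invariant sets of rectangles. For $O\in\cO$, let $I_O$ be
the ideal of all morphisms in $\N$ whose non-zero entries lie at
rectangles of $O$.

\begin{proposition}\label{prop:ideals}
The map $O\mapsto I_O$ is an order isomorphism from $\cO$ to the set of
homogeneous ideals.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:ext}, the unipotent endofunctors are the functors
$-\otimes V$ with $V$ a unipotent representation. These preserve $I_O$.
Since $O$ is open, Lemma~\ref{lem:matrix}(i) gives $I_O=\N I_O\N$. Every
rectangle of $O$ contains a rectangle $[u,v]\in O$ with $u,v$ axes, so
$I_O\subset I_{O'}$ if and only if $O\subset O'$.

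Conversely, let $I$ be homogeneous. Let $O$ consist of the rectangles
$[u',v']$ such that $u'<u\leq v<v'$ and $f_{vu}\neq0$ for some $f\in I$
and some $u,v$. Then $I=\N I\N\subset I_O$. Take such a rectangle with
$u',v'$ axes, and choose $\xi,\eta$ with $\eta(f_{vu}\xi)=1$. Apply
\eqref{eq:sandwich} to $f\otimes\id_V\in I$, with $\xi\otimes e$ and
$\eta\otimes e'$ in place of $\xi$ and $\eta$. The term indexed by
$\gamma$ is multiplied by the matrix coefficient $e'(\gamma^{-1}e)$.

Surface groups are residually free \cite{Baumslag}, so by the Magnus
expansion their elements are separated by finite-dimensional unipotent
representations. The matrix coefficients of these representations form an
algebra containing the constants. We can therefore choose one which equals
$1$ at $\gamma=1$ and vanishes at the other indices in
\eqref{eq:sandwich}, none of which is central. Hence
$\el{\beta\otimes\alpha}\in I$ for all $\alpha$ and $\beta$, and
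$I_O\subset I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reconstruction}]
The first statement follows from Corollary~\ref{cor:inject} and
Proposition~\ref{prop:ideals}. We must recover $\X_g$, with its order and
topology, from the lattice $\cO$. Write $x\ll y$ if a lift of $x$ lies in
the interior of a lift of $y$.

Let $C$ be the complement of a member of $\cO$. We claim that
$C=\{y\mid y\leq x\}$ for some $x$ if and only if $C$ is non-empty and has
the following two properties, both of which can be read from the lattice.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If two members of $\cO$ meet $C$, so does their intersection.
\item Some non-empty member of $\cO$ lies in all members which meet $C$.
\end{enumerate}
The set $\{y\mid y\leq x\}$ is closed, and a member of $\cO$ meets it
exactly when it contains $x$. This gives (a), and (b) holds with
$\{y\mid x\ll y\}$.

Conversely, assume (a) and (b), and let $z$ be a point of the member in
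(b). Then $\{\theta>\theta(z)\}$ misses $C$. So $\theta$ attains a maximum
on $C$, say at $x$. Given $y\in C$, choose $x_n\ll x$ and $y_n\ll y$
converging to $x$ and $y$. By (a) there are $z_n\in C$ above both $x_n$
and $y_n$. Lemma~\ref{lem:rect}(iii) shows that $z_n\to x$, and therefore
$y\leq x$. This proves the claim.

The lattice thus determines the points of $\X_g$, their order, and their
membership in each $O$. It determines $\ll$ as well, since
$\{y\mid x\ll y\}$ is the largest member of $\cO$ contained in
$\{y\mid x\leq y\}$. Finally, by Lemma~\ref{lem:rect}(iii) the open sets
$\{y\mid x\ll y\ll x'\}$ form a basis of the topology.
\end{proof}

The next lemma is in the spirit of Zeeman's theorem on causal
automorphisms \cite{Zeeman}.

\begin{lemma}\label{lem:causal}
Let $\phi$ be a homeomorphism of $\X_g$ which is an order automorphism.
Any lift of $\phi$ to $\cR$ is induced by a map $\psi=\psi_0\sigma^m$ of
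$\Omega$. Here $\psi_0(a,b)$ is $(\varphi a,\varphi b)$ or
$(\varphi b,\varphi a)$, for a homeomorphism $\varphi$ of $\R$ with
$\varphi(x+1)=\varphi(x)+1$ or $\varphi(x+1)=\varphi(x)-1$, respectively.
\end{lemma}

\begin{proof}
Let $\Phi$ be a lift. By Lemma~\ref{lem:rect}(iv), it preserves inclusions
between nearby rectangles. Any inclusion $Q\subset Q'$ is realized by a
path of growing rectangles, so $\Phi$ preserves all inclusions. The same
holds for $\Phi^{-1}$.

The order interval between $Q\subsetneq Q'$ is a box in $\R^4$. It is
totally ordered exactly when $Q$ and $Q'$ differ in one coordinate. The
pairs which differ only in $x_i$ form a connected set, so $\Phi$ sends
them to pairs which differ in one fixed coordinate. Since $\cR$ is convex,
the coordinates of $\Phi(x)$ are a fixed permutation of
$\varphi_1(x_1),\dots,\varphi_4(x_4)$, for homeomorphisms $\varphi_i$ of
$\R$.

If one coordinate of $\cR$ is set equal to $c$, each other coordinate
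ranges over an interval of length one with endpoints in $c+\Z$. Applying
this to $x_1=c$ and to its image shows that all $\varphi_i$ agree with
$\varphi=\varphi_1$ modulo $\Z$, and that $\varphi(c+1)=\varphi(c)\pm1$.
Let $\psi_0$ be the corresponding map, and put $x_{i+4}=x_i+1$. Then
$\psi_0^{-1}\Phi$ sends $(x_1,\dots,x_4)$ to $(x_{k+1},\dots,x_{k+4})$ for
a fixed $k$. As it preserves inclusion, $k$ is even, and the map is
$\sigma^{k/2}$.
\end{proof}

\begin{proposition}\label{prop:mapping-class}
For every linear autoequivalence $F$ of $\M$ there is
$\psi\in\widehat G\el\sigma$ such that $F(I_O)=I_{\psi O}$ for all
$O\in\cO$.
\end{proposition}

\begin{proof}
By the above, the equation holds for a map $\psi$ as in
Lemma~\ref{lem:causal}. This map normalizes the deck group $G$. It remains
to exclude a decreasing $\varphi$.

By Lemma~\ref{lem:matrix}(ii), the smallest $O$ with
$\N\id_X\N\subset I_O$ consists of the rectangles whose interior meets
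$\supp X$. Hence $\supp FX=\psi(\supp X)$. Take branes $X,Y$ on two simple
geodesics which meet once, ordered so that $\M(X,Y)\neq0$ and $\M(Y,X)=0$.
If $\varphi$ were decreasing, then $\psi$ would reverse the relation
$\prec$, and we would get $\M(FX,FY)=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first treat the autoequivalences which act trivially on $\X_g$, and
then assemble the group.

\begin{proposition}\label{prop:kernel}
Let $F$ be a linear autoequivalence of $\M$ with $F(I_O)=I_O$ for all $O$.
Then $F\cong R_\chi$ for a character $\chi$ of $G$.
\end{proposition}

\begin{proof}
The sets $\{x\mid x\not\leq y\}$ belong to $\cO$. So for
$A\colon X_u\to Y_v$, the non-zero entries of $F\el A$ lie at rectangles
which contain a translate of $[u,v]$. In other words, $F$ is block
triangular on $\N(X,Y)$, and so is its inverse. The diagonal blocks
\[
 c\colon\Hom(X_u,Y_v)\longrightarrow\Hom\bigl((FX)_u,(FY)_v\bigr),
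 \qquad c(A)=(F\el A)_{vu},
\]
are therefore bijective. They are also $G$-equivariant.

\smallskip\noindent\emph{Step 1: $c$ is multiplicative.}
Let $u<v<w$ with $u\prec w$, and let $A\colon X_u\to Y_v$ and
$B\colon Y_v\to Z_w$. We claim that $c(BA)=c(B)c(A)$. Assume first that
the triple is \emph{tight}, meaning that $\gamma[u,v]\subset[u,w]$ only
for $\gamma=1$. We compute the $(w,u)$-entry of $F(\el B\el A)$ in two ways.

The product $\el B\el A$ is a sum of elementary morphisms at the pairs
$(u,t_v^jw)$, and the term with $j=0$ is $\el{BA}$. A term contributes
only if $\gamma[u,t_v^jw]\subset[u,w]$ for some $\gamma$. Tightness gives
$\gamma=1$. Then $t_v^j[v,w]\subset[v,w]$, so $j=0$. The entry is thus
$c(BA)$.

The entry also equals $\sum_{v'}(F\el B)_{wv'}(F\el A)_{v'u}$. In a
non-zero term, $[u,v']$ contains a translate of $[u,v]$, so $v\leq v'$ by
tightness. Moreover $[v',w]$ contains a translate of $[v,w]$, so $v'=v$.
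The entry is thus $c(B)c(A)$.

In general we may assume that $B$ has rank one. Choose an axis $v_1$ with
$v<v_1<w$, so close to $v$ that $(u,v,v_1)$ is tight. The rectangles
$[u,z]$ and $[v,z]$ with $z\in[v_1,w]$ form a compact family. By
Lemma~\ref{lem:rect}(iv) there is a chain of axes $v_1<\dots<v_m=w$ for
which all triples $(u,v_i,v_{i+1})$ and $(v,v_i,v_{i+1})$ are tight. Factor
$B=B_m\cdots B_1$ along this chain, through objects of rank one. The tight
case gives $c(B)=c(B_m)\cdots c(B_1)$ and
$c(BA)=c(B_m)\cdots c(B_1)c(A)$, which proves the claim.

\smallskip\noindent\emph{Step 2: the character.}
Since $c$ is bijective, the spaces $(FL^1_u)_u$ are lines. Choose a basis
vector $b_u$ in each. Applied to the maps $e_u\mapsto e_v$, the map $c$
gives a $\La^\times$-valued cocycle. By Lemma~\ref{lem:cocycle} we can
rescale the $b_u$ so that this cocycle is $1$. For $\xi\in X_v$ put
\[
 \iota_v(\xi)=c(e_u\mapsto\xi)\,b_u\in(FX)_v,\qquad u\prec v .
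\]
Any two choices of $u$ lie below a third, so this is independent of $u$ by
Step 1. The maps $\iota_v$ are isomorphisms. Taking $u$ close to $v$, we
find that $c(A)=\iota_wA\iota_v^{-1}$ for all $A\colon X_v\to Y_w$.

This property determines the family $\iota$ up to one overall scalar,
because any two axes are joined by a chain of crossings. Equivariance of
$c$ then gives $\gamma\iota_u=\chi(\gamma)\,\iota_{\gamma u}\gamma$ for a
character $\chi$. Thus $\iota$ is an isomorphism $R_\chi X\to FX$ for each
$X$. After composing with $R_\chi^{-1}$ and conjugating by $\iota$, we may
assume that $F$ fixes every object and that $c$ is the identity.

If $f$ is diagonal, then $f\el A=\el{f_{vv}A}$. Apply $F$ and take the
$(v,u)$-entry. Triangularity gives $(Ff)_{vv}A=f_{vv}A$ for all $A$, so
$Ff-f\in\N$.

\smallskip\noindent\emph{Step 3: the unipotent part.}
Give diagonal entries the angle zero. We have shown that $F-1$ strictly
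increases angles, so it is nilpotent on each morphism space. As $\La$ has
characteristic zero, $D=\log F$ is a derivation, and it strictly increases
angles too. By Corollary~\ref{cor:derivation}, $Df=\eta_Yf-f\eta_X$. The
$(v,u)$-entry of $D\el A$ vanishes, so $(\eta_Y)_{vv}A=A(\eta_X)_{uu}$ for
all $A$. Hence the diagonal part of $\eta$ is one scalar, which we
subtract. Then each $\eta_X$ is nilpotent, and $F$ is conjugation by the
automorphisms $\exp\eta_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:mapping-class} and~\ref{prop:kernel}, the map
\eqref{eq:geometric} is surjective. If $R_\chi M_\psi\cong\id$, then
$\psi$ acts trivially on $\X_g$, so $\psi\in G$. Then $R_\chi$ fixes each
$L_u^1$, so $\chi(t_u)=1$ for all $u$, and $\chi=1$. Thus
\eqref{eq:geometric} is an isomorphism.

We next show that $\Auteq(\D_g)\to\Aut(\M)$ is onto. The functors $R_\chi$
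are exact by Lemma~\ref{lem:characters}, and $M_\sigma$ is the shift. A
mapping class $f$ has a balanced symplectic representative, which gives a
two-periodic $A_\infty$-autoequivalence $s(f)$ \cite[Section~2]{AS}.
Isotopic balanced simple curves are Hamiltonian isotopic, so $s(f)$ moves
the supports of branes on oriented simple geodesics by $f$.

Let $(\chi,f',\epsilon)$ be the image of $s(f)$ in $\Aut(\M)$. Then
$f^{-1}f'$ fixes every unoriented simple closed curve. It preserves all
their orientations if $\epsilon=0$, and reverses them all if $\epsilon=1$.
The only non-trivial mapping class which fixes all curves is the
hyperelliptic involution in genus two \cite{FM}. It reverses the
non-separating curves but not the separating ones. Hence $f'=f$ and
$\epsilon=0$, and surjectivity follows.

By Corollary~\ref{cor:inject} we conclude that $\Aut(\D_g)\cong\Aut(\M)$.
Every linear autoequivalence of $\D_g$ is therefore isomorphic to
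\begin{equation}\label{eq:normal}
 R_\chi\circ s(f)\circ[\epsilon]
\end{equation}
for some $\chi$, $f$ and $\epsilon$. This functor is exact and has a
$\Z$-graded $A_\infty$-lift.

By Corollary~\ref{cor:derivation}(ii), two exact structures on one
autoequivalence differ by a scalar $\lambda$. Multiplying the third map of
an exact triangle by $\lambda$ must then give an exact triangle. Apply
this to the non-split extension of a rank-one brane $W$ on a simple
geodesic by itself,
\[
 W\longrightarrow W'\xrightarrow{\ p\ }W\xrightarrow{\ \partial\ }W[1].
\]
We obtain $a\in\Hom(W,W)=\La$ with $ap=p$ and
$\lambda a\partial=\partial$. Hence $\lambda=1$. This proves (i) and the
formula for the group.

For (ii), let $\tau\colon\id\to[2]$ be the periodicity isomorphism. For an
exact autoequivalence $F$, the isomorphisms $F\tau$ and $\tau F$ differ by
a scalar $\zeta(F)$. The map $\zeta$ is a homomorphism, and it is trivial
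on $\DPic(\mathscr F_g)$. On \eqref{eq:normal} it takes the value
$\chi(\sigma^2)^{\pm1}$. The fibre class $\sigma^2$ has order $2g-2$ in
$H_1(S\Sigma_g;\Z)$, so the image of $\zeta$ is $\mu_{2g-2}$. By
Lemma~\ref{lem:characters}, its kernel is the image of
$\DPic(\mathscr F_g)$.

Finally, by \cite[Lemma~3.4 and Proposition~3.5]{WZ}, the only non-trivial
element of $\DPic(\mathscr F_g)$ which fixes the objects of the generating
chain inverts the holonomy of the rank-one branes on its curves. So no
non-trivial element acts trivially on $\D_g$.
\end{proof}

\appendix

\section{The objects of the derived Fukaya category}\label{app}

We prove Theorem~\ref{thm:objects}. The only Floer theory used is
Proposition~\ref{prop:floer}. The counting of rectangles below is borrowed
from the theory of persistence modules \cite{CdSGO}.

For $X\in\M$ and any $p\in\Omega$, put
\[
 P_X(p)=\bigoplus_{v\in S_p}X_v,\qquad S_p=\{v\mid v\leq p<\sigma v\}.
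\]
For $p'\leq p$, the restriction $P_X(p)\to P_X(p')$ keeps the coordinates
$v\leq p'$. Morphisms of $\M$ act compatibly with restriction. If $p$ is
an axis, then $P_X(p)$ is a finitely generated module over
$\La[t_p^{\pm1}]$, and
\begin{equation}\label{eq:represent}
 \M(X,W)=\Hom_{\La[t_p^{\pm1}]}\bigl(P_X(p),W_p\bigr)
 \qquad\text{if }\supp W=Gp .
\end{equation}
Fix $f\colon X\to Y$, and let $N$ be the cokernel of $P_X\to P_Y$. Let
$\Soc(p)\subset N(p)$ consist of the elements killed by restriction to
every $p'\leq p$ with $p'\neq p$.

\begin{lemma}\label{lem:socle}
Every non-zero element of $N(p)$ restricts to a non-zero element of some
$\Soc(z)$. The spaces $\Soc(z)$ are finite-dimensional, and they vanish
outside finitely many orbits of axes.
\end{lemma}

\begin{proof}
Let $\xi\in P_Y(p)$ be non-zero in $N(p)$. The points $z\leq p$ at which
$\xi|_z$ is non-zero in $N(z)$ lie in a compact subset of $\Omega$.
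Suppose that $\xi|_z=f\alpha$. The supports of $X$ and $Y$ are locally
finite, so the same equation holds at all $z'$ near $z$ with
$z\leq z'\leq p$. The set of these points is therefore closed under infima
of chains. It has a minimal element, which proves the first claim.

For a rectangle $Q=[p,q]$, put $q'=(a_p,b_q)$ and $q''=(a_q,b_p)$. Let
$H_i(Q;N)$ be the homology of the total complex of the restriction square,
\[
 N(q)\longrightarrow N(q')\oplus N(q'')\longrightarrow N(p),
\]
placed in degrees $2,1,0$. Write $h_i(Q)$ for its dimension. The summand
$X_v$ of $P_X$ lives on $[a_v,b_v)\times[b_v,a_v+1)$, so its complex is a
tensor product of two complexes with two terms. Using $q<\sigma p$, one
finds
\[
 H_1(Q;P_X)=0,\qquad H_0(Q;P_X)=\bigoplus_{p<\sigma v\leq q}X_v,
\]
and likewise for $Y$. Hence $H_1(Q;N)$ is a subquotient of $H_0(Q;P_X)$.
In particular, the sum of the numbers $h_1$ over the cells of any grid on
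$Q$ is at most $\dim H_0(Q;P_X)$.

We claim that $h_2(Q)$ is finite. Choose $b_q-1<c<a_p$ and $a_q<d<b_p$,
and put
\[
 B'=\{a\leq c,\ b>d\},\qquad B''=\{a>c,\ b\leq d\}.
\]
The set $S_q\setminus(B'\cup B'')$ is relatively compact in $\Omega$. Let
$\xi\in P_Y(q)$ satisfy $\xi|_{q'}=f\alpha$ and $\xi|_{q''}=f\beta$. Let
$\alpha'$ be the part of $\alpha$ supported on $B'$, and $\beta''$ the
part of $\beta$ supported on $B''$. Both may be regarded as elements of
$P_X(q)$. Note that $f\alpha'$ vanishes on $B''$ and $f\beta''$ vanishes
on $B'$.

Let $w\in B'\cap S_q$. Then $w\leq q'$, so $\xi_w=(f\alpha)_w$. Thus
$(\xi-f\alpha')_w$ vanishes unless $w$ lies above a point of $\supp X$ in
$(b_q-1,c]\times(a_p,d]$. This box is relatively compact in $\Omega$, so
there are finitely many such $w\in\supp Y$. The same argument applies to
$B''$, with the box $(b_p-1,c]\times(a_q,d]$. So $\xi-f\alpha'-f\beta''$
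is supported on a finite set independent of $\xi$, and the claim follows.

If $Q$ is cut into a lower rectangle $Q_1$ and an upper rectangle $Q_2$,
there is an exact sequence
\[
 0\to H_2(Q_2)\to H_2(Q)\to H_2(Q_1)\to H_1(Q_2)\to H_1(Q)\to H_1(Q_1).
\]
Hence $h_2-h_1$ is superadditive, and the sum of the numbers $h_2$ over
the cells of a grid on $Q$ is bounded independently of the grid. Now
$\Soc(z)$ embeds in $H_2$ of any cell with upper corner $z$. So the spaces
$\Soc(z)$ are finite-dimensional and have locally finite support. This
support is $G$-invariant, and is thus a finite union of orbits of axes.
\end{proof}

\begin{lemma}\label{lem:cokernel}
For every $f\colon X\to Y$ in $\cG$ there is $k\colon Y\to Z$ in $\cG$
with $kf=0$ and the following property. For every axis $p$ there is a
polynomial $\Pi\neq0$ such that $\Pi(t_p)h$ factors through $k$ whenever
$h\colon Y\to W$ satisfies $hf=0$ and $\supp W=Gp$. Here $t_p$ acts on $W$
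as the monodromy.
\end{lemma}

\begin{proof}
Form $N$ for the image of $f$ in $\M$, and pick one point $z$ in each
orbit on which $\Soc\neq0$. The finitely generated
$\La[t_z^{\pm1}]$-module $N(z)$ has a finite-dimensional quotient $Z_z$
into which $\Soc(z)$ injects. By \eqref{eq:represent}, these quotients
define $k\colon Y\to Z$ with $kf\in\U$. Any extension class is killed by a
suitable injection of local systems. After composing $k$ with one, we may
assume that $kf=0$.

The map $N\to P_Z$ is injective on each $\Soc(z)$, so it is injective by
Lemma~\ref{lem:socle}. A morphism $h$ as in the statement gives a map
$N(p)\to W_p$. The obstruction to extending it to $P_Z(p)$ lies in
$\Ext^1(P_Z(p)/N(p),W_p)$, which is killed by a non-zero polynomial
independent of $W$. After multiplication by this polynomial, $h$ factors
through $k$ modulo $\U(Y,W)$. That group too is killed by a non-zero
polynomial independent of $W$.
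\end{proof}

The category $\D_g$ has finite-dimensional morphism spaces and is
idempotent complete, so it is Krull--Schmidt. Indecomposable local systems
have local endomorphism algebras in $\cG$. Hence $\cG$ is closed under
direct summands.

\begin{lemma}\label{lem:exotic}
Let $C\in\D_g$ be indecomposable and not in $\cG$. Then $\nu\xi=0$ for
every morphism $\xi$ from $C$ to an object of $\cG$ and every composable
$\nu\in\U$. Consequently $\Hom(C,-)$ is exact on short exact sequences of
local systems.
\end{lemma}

\begin{proof}
Let $\xi\colon C\to W$ with $W$ indecomposable. Let
$0\to W\to W^+\to W\to0$ be the almost split sequence of local systems,
with class $\nu_0$. For any $\eta\colon W\to C$, the endomorphism
$\xi\eta$ is not invertible, so $\nu_0\xi\eta=0$. By duality
$\nu_0\xi=0$, and $\xi$ lifts to $W^+$.

Repeating this, we see that $\xi$ factors through a diagonal morphism in
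$\rad^n$ for every $n$. Therefore $\xi\eta\in\J$ for every morphism $\eta$
from an object of $\cG$ to $C$. Since $\U\J=0$, duality gives $\nu\xi=0$.
The last assertion follows from Proposition~\ref{prop:floer}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:objects}]
Since $\cG$ contains split generators and is closed under shifts and
summands, it suffices to show that it is closed under cones. Let
$X\xrightarrow{f}Y\to C'\to X[1]$ be exact, with $X,Y\in\cG$. Suppose that
$C'$ has an indecomposable summand $C$ which is not in $\cG$.

The morphism $k$ of Lemma~\ref{lem:cokernel} extends to $C'$. Together
with the connecting morphism it gives $C'\to B=Z\oplus X[1]$. Let
$\phi\colon C\to B$ be its restriction. By that lemma and the long exact
sequence, $\Pi(t_p)\xi$ factors through $\phi$ for every $\xi\colon C\to W$
with $\supp W=Gp$.

Fix an eigenvalue $\lambda$ and put $s=t_p-\lambda$. Let $W_r$ be the
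Jordan block of size $r$, and $m$ the order of vanishing of $\Pi$ at
$\lambda$. By Lemma~\ref{lem:exotic}, any $\xi\colon C\to W_r$ lifts to
$\xi'\colon C\to W_{r+n}$. Let $\iota\colon W_r\to W_{r+n}$ be the
inclusion. Then $\iota\xi=s^n\xi'=s^{n-m}h\phi$ for some
$h\colon B\to W_{r+n}$. If $n-m$ is at least the rank of $B$, the diagonal
part of $s^{n-m}h$ vanishes. Taking direct sums, we conclude that for
every morphism $\xi$ from $C$ to an object of $\cG$,
\begin{equation}\label{eq:star}
 \iota\xi\in\J\phi\quad\text{for some injection $\iota$ of local systems.}
\end{equation}

Apply this to $\phi$ itself. We get $\iota\phi=j\phi$, and since
$\U\phi=0$ we may take $j\in\N_\epsilon$ for some $\epsilon>0$. Modulo
$\U$, any $r\in\N_\delta$ with source $B$ can be written as $r'\iota$ with
$r'\in\N_\delta$. Then $r\phi=r'j\phi\in\N_{\delta+\epsilon}\phi$. As
$\N_\pi=0$, iteration gives $\J\phi=0$.

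Now \eqref{eq:star} and Lemma~\ref{lem:exotic} show that every morphism
from $C$ to an object of $\cG$ is zero. Hence $C=0$, a contradiction.
\end{proof}

\end{document}
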